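\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\br}[3]{\langle #1\,|\,#2\,|\,#3\rangle}

\begin{document}

\title[BV bialgebras and Manin triples]{BV bialgebra structures from Manin triples in Rabinowitz Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

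\begin{abstract}
We show that odd BV unital infinitesimal bialgebras are equivalent to Manin triples of BV algebras. We use this to construct such a bialgebra on a canonical quotient of the symplectic homology of every Weinstein domain of dimension different from four, and a Lie bialgebra on a quotient of the $S^1$-equivariant symplectic homology of every Liouville domain. We prove the conjecture of Latschev and Oancea that describes Rabinowitz Floer homology as a BV Drinfel'd double. In string topology the BV bialgebra exists for every closed oriented manifold and every field, with the single exception of the two-sphere in characteristic two.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

This paper concerns three operations in Floer theory and string topology: the product, the secondary coproduct and the BV operator. Latschev and Oancea~\cite{LO} proved that they form an \emph{odd BV unital infinitesimal bialgebra} on the reduced symplectic homology of a strongly essential Weinstein domain of dimension $2n\ge 8$. We study what happens when both hypotheses are removed. We \emph{characterize} these bialgebras as Manin triples, we \emph{construct} such triples from Rabinowitz Floer homology, and we \emph{classify} the closed oriented manifolds whose loop homology carries the structure. We use no new moduli spaces. All relations are deduced from the BV Frobenius algebra of~\cite{CHO-PD,LO}, which is available for every Liouville domain.

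Coefficients lie in a field $\bk$, of any characteristic unless stated otherwise. Manifolds $Q$ and Liouville domains $W$ are connected, and the canonical bundle of $W$ is trivialized so that Floer homology is $\Z$-graded.

The first statement is algebraic. Under the assumption $\lambda\eta=0$, the double was constructed in~\cite[Proposition~2.13]{LO}.

\smallskip
{\bf Theorem A.} {\it (Proposition~\ref{prop:split}, Theorem~\ref{thm:double}) Every odd BV unital infinitesimal bialgebra $A$ has a Drinfel'd double. This is an odd BV Frobenius algebra $A\oplus A^\vee[-|\lambda|]$ in which both summands are BV subalgebras. The construction gives a bijection between isomorphism classes of such bialgebras and of Manin triples.}
\smallskip

Let $W$ be a Liouville domain of dimension $2n$. We write $S\H_*(W)=SH_{*+n}(W)$ for its symplectic homology and $S\H_*(\p W)$ for its Rabinowitz Floer homology. Reduced symplectic homology $\ol{S\H}_*(W)$ is the image of the transfer map $\iota:S\H_*(W)\to S\H_*(\p W)$. The kernel of $\iota$ is contained in the image of
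\begin{equation}\label{eq:compact}
H^{-*}(W,\p W)\longrightarrow H^{-*}(W)\longrightarrow S\H_*(W),
\end{equation}
see~\cite{CFO}. Let $\cJ$ be the smallest $\Delta$-invariant ideal containing this image. We call
$$
\wt{S\H}_*(W)=S\H_*(W)/\cJ
$$
the \emph{fully reduced symplectic homology}. We say that $W$ \emph{satisfies} (P) if $\wt{S\H}_*(W)=\ol{S\H}_*(W)$. This holds for strongly essential Weinstein domains, and also whenever $H^{-*}(W)\to S\H_*(W)$ is injective or the intersection pairing of $W$ vanishes (Lemma~\ref{lem:P}).

Let $L\subset H^*(\p W)$ be the image of $H^*(W)$. To each graded complement $C$ of $L$ we associate a coproduct $\lambda_C$ of degree $1-2n$ on $\wt{S\H}_*(W)$. It lifts the secondary coproduct $\lambda^{>0}$ of positive symplectic homology, in the sense of~\S\ref{ssec:input}.

\smallskip
{\bf Theorem B.} {\it (i) (Theorem~\ref{thm:main}) Let $W$ be any Weinstein domain of dimension $2n\neq4$. Then $C$ can be chosen closed under the cup product. For every Liouville domain and every such $C$, the coproduct $\lambda_C$ makes $\wt{S\H}_*(W)$ an odd BV unital infinitesimal bialgebra. If $W$ satisfies {\rm (P)}, its double is the odd BV Frobenius algebra $S\H_*(\p W)$.

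(ii) (Theorem~\ref{thm:D}) Let $W$ be a strongly essential Weinstein domain of dimension $2n\ge6$. For any continuation data $\cD$, the coproduct $\lambda_\cD$ of~\cite{CO-reduced,LO} makes $\ol{S\H}_*(W)$ an odd BV unital infinitesimal bialgebra with double $S\H_*(\p W)$.}
\smallskip

Theorems~A and~B(ii) prove all four parts of~\cite[Conjecture~6.14]{LO}.

In string topology the answer is complete. Let $Q$ be a closed oriented manifold with free loop space $\Lambda$, reduced loop homology $\ol\H_*\Lambda$ and Rabinowitz loop homology $\wh\H_*\Lambda$. The existence statement in (i) below was proved in~\cite{LO} for $\dim Q\ge4$.

\smallskip
{\bf Theorem C.} {\it (Theorem~\ref{thm:loop}) Let $Q$ be a closed oriented manifold of any positive dimension.

(i) The loop coproduct has a lift that makes $\ol\H_*\Lambda$ an odd BV unital infinitesimal bialgebra, unless $Q=S^2$ and $\operatorname{char}\bk=2$. In that case it has none.

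(ii) The lift can be chosen so that the double is $\wh\H_*\Lambda$, unless $Q$ is a surface of even genus and $\operatorname{char}\bk=2$. In those cases $\ol\H_*\Lambda\subset\wh\H_*\Lambda$ does not extend to any Manin triple.}
\smallskip

The equivariant structure has no exceptions. Let $E:S\H_*(W)\to S\H^{S^1}_*(W)$ be the erase map.

\smallskip
{\bf Theorem D.} {\it (Theorem~\ref{thm:Lie}) For every Liouville domain $W$, the product and $\lambda_C$ induce a Lie bialgebra structure on $S\H^{S^1}_*(W)/E\cJ$. In particular, the reduced string homology of every closed oriented manifold is a Lie bialgebra.}
\smallskip

Theorem~C(i) shows that dimension four cannot be included in the first assertion of Theorem~B(i). In~\S\ref{sec:examples} we give three further examples, in characteristic zero. In each dimension $2n\ge6$ there is a Weinstein domain for which $\lambda^{>0}$ has no lift at all to $\ol{S\H}_*(W)$, so a further quotient is necessary in general. There is a four-dimensional Weinstein domain satisfying (P) for which $C$ is unique and $\lambda_C$ is not coassociative. Finally, the equivariant doubling conjecture~\cite[Conjecture~6.15]{LO} fails as stated for tori.

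When (P) fails, $\wt{S\H}_*(W)$ can be much smaller than $\ol{S\H}_*(W)$. We do not know whether, in dimension four and characteristic zero, some lift other than $\lambda_C$ always gives a bialgebra. We do not address involutivity in Theorem~D.

\smallskip
{\bf Relation to other work.} Manin triples go back to Drinfel'd~\cite{Dr}, and their associative version to Zhelyabin, Aguiar and Bai~\cite{Zh,Ag,Bai}. Cieliebak and Oancea~\cite{CO-reduced} constructed the bialgebra without BV operator for strongly essential domains of dimension at least $6$. They also split Rabinowitz Floer homology, and derived the unital infinitesimal relation from the associativity of its product. Our treatment of the 11-term relation extends that idea. They expected their theorem on loop homology to hold for surfaces. Theorem~C confirms this with one exception, in which it fails even without the BV operator.

The closest recent work is by Cieliebak, Oancea and Shelukhin~\cite[\S2]{COS}. For $\dim Q\ge3$ they show that both summands of $\wh\H_*\Lambda$ are BV subalgebras, because $\Delta$ vanishes at action zero. We use the same observation. In an algebraic model for $S^2$, Rivera, Takeda and Wang~\cite{RTW} found two coproducts, one of which is not coassociative, and suggested a link with Menichi's computation~\cite{Me}. Proposition~\ref{prop:S2} uses that computation to exclude every lift of the geometric coproduct. The Lie bialgebra on string homology relative to the constant loops is due to Chas and Sullivan~\cite{CS}.

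\section{BV unital infinitesimal bialgebras and Manin triples}

\subsection{Main definitions}

Subspaces and duals are graded, and tensor products of maps obey the Koszul rule. We write $\tau$ for the twist and $\sigma$ for the cyclic permutation of three factors.

We handle signs by the \emph{even rules principle}~\cite[\S1.7]{DM}: multilinear maps can be defined, and identities between them checked, on even elements after extending scalars to an exterior algebra on odd generators. Arguments in multilinear formulas are always even in this sense. We reserve one odd generator $\zeta$ and put
$$
\nabla=\zeta\Delta,\qquad \nabla_2=\nabla\otimes1+1\otimes\nabla .
$$
Thus $\nabla$ is an even operator. A \emph{BV algebra}, possibly without unit, is a commutative associative algebra with an operator $\Delta$ of degree $1$ such that $\Delta^2=0$ and
\begin{equation}\label{eq:7mu}
\nabla(xyz)=\sum_{\rm cyclic}\big(\nabla(xy)z-(\nabla x)yz\big).
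\end{equation}
A unit $\eta$ then satisfies $\Delta\eta=0$. Given a unital BV algebra $(A,\mu,\eta,\Delta)$, a map $\lambda:A\to A\otimes A$ and an even operator $S$ on $A$, set
\begin{align*}
X_S={}&(\mu\otimes1)(1\otimes S\otimes1)(1\otimes\lambda)+(1\otimes\mu)(1\otimes S\otimes1)(\lambda\otimes1)\\
&-(\mu\otimes\mu)(1\otimes1\otimes S\otimes1)(1\otimes\lambda\eta\otimes1).
\end{align*}

\begin{definition}[{\cite[Definition~2.1]{LO}}]
An \emph{odd BV unital infinitesimal bialgebra} is a unital BV algebra $A$ with a map $\lambda:A\to A\otimes A$ of odd degree $d$ such that
\begin{gather}
\tau\lambda=-\lambda,\label{eq:cocomm}\\
\lambda\mu=X_1,\label{eq:ui}\\
\lambda\nabla\mu+X_\nabla(1+\tau)=\lambda\mu\nabla_2+\nabla_2\lambda\mu,\label{eq:11}\\
(\lambda\otimes1)\lambda=-(1\otimes\lambda)\lambda,\label{eq:coass}\\
(\lambda\otimes1)\lambda\nabla=(1+\sigma+\sigma^2)\big[(\lambda\nabla\otimes1)\lambda-(\nabla\otimes1\otimes1)(\lambda\otimes1)\lambda\big].\label{eq:7la}
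\end{gather}
\end{definition}

Equation~\eqref{eq:ui} is the unital infinitesimal relation. Equations~\eqref{eq:11} and~\eqref{eq:7la} are the 11-term relation and the 7-term relation for $\lambda$ of~\cite{LO}, multiplied on the left by $\zeta$, which anticommutes with $\lambda$. Evaluating~\eqref{eq:11} on $\eta\otimes\eta$ gives
\begin{equation}\label{eq:laeta}
(\nabla\otimes1)\lambda\eta=(1\otimes\nabla)\lambda\eta .
\end{equation}

Let $B=A^\vee[-d]$, so that $B_i$ is dual to $A_{d-i}$. For $b\in B$ let $f_b$ be the corresponding functional on $A$. It is odd when $b$ is even. For any $\lambda$ of degree $d$ and any $T\in A\otimes A$ we define
\begin{equation}\label{eq:transpose}
\br bT{b'}=-(f_b\otimes f_{b'})T,\qquad f_{b*b'}(a)=\br b{\lambda a}{b'},\qquad f_{\nabla b}=f_b\nabla .
\end{equation}

\begin{lemma}\label{lem:transpose}
Relations \eqref{eq:cocomm}, \eqref{eq:coass} and \eqref{eq:7la} hold if and only if $(B,*,\Delta)$ is a BV algebra. The first is equivalent to the commutativity of $*$.
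\end{lemma}

\begin{proof}
We have $(f_b\otimes f_{b'})\tau=-f_{b'}\otimes f_b$. For $g=f_{b_1}\otimes f_{b_2}\otimes f_{b_3}$ the Koszul rule gives
\begin{equation}\label{eq:triple}
\begin{gathered}
g(\lambda\otimes1)\lambda=-f_{(b_1*b_2)*b_3},\qquad g(1\otimes\lambda)\lambda=f_{b_1*(b_2*b_3)},\\
g(\lambda\nabla\otimes1)\lambda=-f_{\nabla(b_1*b_2)*b_3}.
\end{gathered}
\end{equation}
Composing $g$ with $\sigma$ permutes the $b_i$ cyclically without sign. The three relations thus become commutativity, associativity and~\eqref{eq:7mu}.
\end{proof}

\begin{definition}
Let $R$ be a unital BV algebra and $\eps:R\to\bk$ a functional supported in an odd degree $d$. Assume that $\nabla$ is self-adjoint for $(x,y)=\eps(xy)$. Let $A\subset R$ be a unital BV subalgebra, and put $f_x=(x,\cdot)|_A$.
\begin{itemize}
\item $(R,A)$ is a \emph{Manin pair} if $x\mapsto f_x$ maps $R$ onto $A^\vee$ with kernel $A$.
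\item A \emph{splitting} of a Manin pair is a $\Delta$-invariant complement $B$ of $A$ for which there is a map $\lambda:A\to A\otimes A$ with
\begin{equation}\label{eq:deflambda}
\br b{\lambda a}{b'}=(bb',a),\qquad a\in A,\quad b,b'\in B.
\end{equation}
\item $(R,A,B)$ is a \emph{Manin triple} if $B$ is a splitting with $B\cdot B\subset B$.
\end{itemize}
\end{definition}

A splitting is identified with $A^\vee[-d]$ by $f$, and it determines $\lambda$. The existence of $\lambda$ is only a finiteness condition. We do not require $B$ to be isotropic: the pairing on $B$ is given by $\lambda\eta$. If $q:R\to B$ is the projection along $A$, then $b*b'=q(bb')$.

\subsection{Relations between the two structures}

Both directions of Theorem~A follow from one computation.

\begin{lemma}\label{lem:key}
Let $R=A\oplus B$ carry a commutative product, not assumed associative, which extends that of $A$ and has unit $\eta$. Let $(\cdot,\cdot)$ be a symmetric pairing with $(xy,z)=(x,yz)$, $(A,A)=0$ and $(b,a)=f_b(a)$. Assume~\eqref{eq:deflambda}.

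(i) If $S$ is even, self-adjoint and preserves $A$ and $B$, then
$$
\br b{X_S(a\otimes a')}{b'}=(S(ba),a'b').
$$

(ii) Suppose that the product is associative, and that $\nabla$ is self-adjoint and preserves $A$ and $B$. Then the form
\begin{align*}
\Omega(x,y,z,w)={}&(\nabla(xy),zw)+(\nabla(yz),xw)+(\nabla(zx),yw)\\
&-(\nabla x,yzw)-(\nabla y,xzw)-(\nabla z,xyw)-(\nabla w,xyz)
\end{align*}
is totally symmetric. It is the pairing of $w$ with the difference of the two sides of~\eqref{eq:7mu}. Relation~\eqref{eq:11} holds if and only if $\Omega$ vanishes on $A\times A\times B\times B$.
\end{lemma}

\begin{proof}
(i) Put $x=ba$ and $y=a'b'$. On $A$ we have $f_b(a\,S(\cdot))=f_{Sqx}$ and $f_{b'}(S(\cdot)\,a')=f_{Sqy}$. The three terms of $X_S$ therefore contribute
\begin{align*}
&\br{Sqx}{\lambda a'}{b'}+\br b{\lambda a}{Sqy}-\br{qx}{\lambda\eta}{Sqy}\\
&\qquad=(Sqx,y)+(x,Sqy)-(qx,Sqy)=(Sx,y)-\big(S(x-qx),y-qy\big).
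\end{align*}
The last term vanishes because both of its entries lie in $A$.

(ii) The first two assertions follow from self-adjointness. Evaluate~\eqref{eq:11} on $a\otimes a'$ and apply $\br b{\cdot}{b'}$. By (i), the left side gives the first three terms of $\Omega(a,a',b,b')$. The right side gives the four subtracted terms.
\end{proof}

\begin{proposition}\label{prop:split}
The coproduct of any splitting satisfies \eqref{eq:cocomm}, \eqref{eq:ui} and \eqref{eq:11}. The coproduct of a Manin triple makes $A$ an odd BV unital infinitesimal bialgebra.
\end{proposition}

\begin{proof}
The product $b*b'=q(bb')$ is commutative, which gives~\eqref{eq:cocomm}. Lemma~\ref{lem:key}(i) with $S=1$ turns~\eqref{eq:ui} into $(bb',aa')=(ba,a'b')$, which holds in $R$. Since $R$ is a BV algebra we have $\Omega=0$, and~\eqref{eq:11} follows. In a Manin triple, $(B,*,\Delta)$ is a BV subalgebra of $R$, so Lemma~\ref{lem:transpose} gives the remaining relations.
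\end{proof}

\begin{theorem}\label{thm:double}
Every odd BV unital infinitesimal bialgebra $A$ comes from a Manin triple $(D(A),A,B)$, which is unique up to canonical isomorphism. With $A$ discrete and $B=A^\vee[-d]$ linearly compact in each degree, $D(A)$ is an odd BV Frobenius algebra.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transpose}, $(B,*,\Delta)$ is a BV algebra.

\emph{Step 1. The product.} Define a symmetric trilinear form on $D(A)=A\oplus B$ by
\begin{align*}
\Phi(a,a',a'')&=0,&\Phi(a,a',b)&=f_b(aa'),\\
\Phi(a,b,b')&=f_{b*b'}(a),&\Phi(b,b',b'')&=f_{b*b'*b''}(\eta).
\end{align*}
Put $(x,y)=\Phi(\eta,x,y)$ and $\eps(x)=(x,\eta)$. The pairing vanishes on $A\times A$ and is the duality pairing on $B\times A$, so it is nondegenerate. Define a commutative product by $\mu$ on $A$, by $*$ on $B$, and by $ab=u+v$, where $v\in B$ and $u\in A$ are given by
\begin{equation}\label{eq:mixed}
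f_v=f_b(a\,\cdot),\qquad u=(f_b\otimes1)\lambda a-(f_v\otimes1)\lambda\eta .
\end{equation}
Since $f_{b'}(f_b\otimes1)=-f_b\otimes f_{b'}$, we have $f_{b'}(u)=\Phi(a,b,b')-(v,b')$. Hence $(xy,z)=\Phi(x,y,z)$ for $(x,y,z)=(a,b,b')$, and in all other cases this identity is immediate. So the pairing is invariant, $\eta$ is a unit, $(x,y)=\eps(xy)$, and Lemma~\ref{lem:key}(i) applies.

\emph{Step 2. Associativity.} Since $((xy)z,w)=(xy,zw)$, we must show that $(xy,zw)$ does not depend on how the four arguments are grouped in pairs. If three of them lie in the same summand, this is the associativity of that summand. Otherwise they are $a,a',b,b'$. Then~\eqref{eq:ui} and Lemma~\ref{lem:key}(i) give $(bb',aa')=(ba,a'b')$, and we may exchange $a$ and $a'$.

\emph{Step 3. The 7-term relation.} Let $\Delta$ act on each summand. Then $\nabla$ is self-adjoint: on $B\times A$ by~\eqref{eq:transpose}, and on $B\times B$ by~\eqref{eq:laeta}. The form $\Omega$ vanishes when three arguments lie in the same summand, because that summand is a BV algebra. In the remaining case it vanishes by~\eqref{eq:11}. This proves~\eqref{eq:7mu}, so $(D(A),A,B)$ is a Manin triple with coproduct $\lambda$.

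\emph{Step 4. Uniqueness and topology.} In any Manin triple inducing $\lambda$, the form $\eps(xyz)$ is given by the formulas for $\Phi$, and $\Delta|_B$ by~\eqref{eq:transpose}. These determine the structure.

Since $\lambda$ takes values in the algebraic tensor product, $*$ is continuous, and for fixed $a$ the element $u$ in~\eqref{eq:mixed} depends on finitely many values of $f_b$. Hence the product is continuous. The map from $D(A)$ to its topological dual defined by the pairing is continuous and triangular, with topological isomorphisms on the diagonal. It is thus a topological isomorphism. So $D(A)$ is a Frobenius algebra in graded Tate vector spaces, whose coproduct is the transpose of the product~\cite{CO-algebra,CO-Tate}. The BV Frobenius relation of~\cite[Definition~2.9]{LO} is the self-adjointness of $\nabla$.
\end{proof}

\begin{remark}
For $\lambda\eta=0$ the pairing is the canonical one, and~\eqref{eq:mixed} reduces to the formulas of~\cite[Appendix~B]{LO}. In general the extra term in the pairing is forced once $(B,*)$ is a subalgebra, because $(b,b')=(b*b',\eta)$.
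\end{remark}

\section{BV bialgebra structure on fully reduced symplectic homology}

\subsection{Input from Floer theory}\label{ssec:input}

Let $W$ be a Liouville domain of dimension $2n$. Put $d=1-2n$, $R=S\H_*(\p W)$ and $A=\ol{S\H}_*(W)\subset R$. We write $R^{<0}$, $R^{\le0}$, $R^{=0}$, $R^{>0}$ for the action truncations of~\cite{CO}. Call $t\ne0$ \emph{regular} if $|t|$ is not the period of a closed Reeb orbit, and let $F^{<t}\subset R$ be the image of $S\H_*^{(-\infty,t)}(\p W)$. For small $\delta>0$ put $F^{<0}=F^{<-\delta}$ and $F^{\le0}=F^{<\delta}$. We use the following known facts. None of them restricts $W$ or $n$.

\begin{enumerate}
\item[(F1)] $R$ is an odd BV Frobenius algebra, with coproduct $\blambda$ of degree $d$ and counit $\eps$. The pairing $\eps(xy)$ identifies $R$ with its topological dual, and up to sign this is the Poincar\'e duality isomorphism $PD$. See \cite[Theorem~5.2]{LO}, \cite[Theorem~1.2]{CHO-PD} and \cite[Theorem~1.1]{CO-Tate}.

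\item[(F2)] The transfer gives a map of long exact sequences
$$
\begin{array}{ccccccc}
\cdots\to&H^{-*}(W)&\to&S\H_*(W)&\stackrel{j}{\to}&S\H_*^{>0}(W)&\to\cdots\\
&\downarrow&&\downarrow\iota&&\downarrow\cong&\\
\cdots\to&R^{\le0}&\to&R&\to&R^{>0}&\to\cdots
\end{array}
$$
The kernel of the truncation $r:R^{\le0}\to R^{=0}=H^{-*}(\p W)$ is the image of $R^{<0}$. The composite $H^{-*}(W)\to R^{\le0}\to H^{-*}(\p W)$ is restriction. The maps $\iota$, $r$ and $R^{\le0}\to R$ are unital ring maps. See~\cite[\S\S2, 5, 9, 10]{CO}.

\item[(F3)] These maps commute with $\Delta$, being composed of continuation maps and action truncations. The operator $\Delta$ vanishes on $H^{-*}(W)$ \cite[\S4.1.3]{LO} and on $R^{=0}$ \cite[Proposition~2.6]{COS}. The latter is stated for cotangent bundles, but its proof takes place in a collar of $\p W$ and applies to any $W$.

\item[(F4)] The subspaces $F^{<t}$ are open and exhaust $R$. For regular values the quotients $F^{<t}/F^{<s}$ are finite dimensional, and $F^{<s}F^{<t}\subset F^{<s+t}$. See \cite[\S10]{CO} and~\cite{CO-Tate}.

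\item[(F5)] The map $PD$ exchanges the action windows $(s,t)$ and $(-t,-s)$. It is compatible with the exact sequence
$S\H_*(W)\stackrel\iota\to R\stackrel\pi\to S\H^{d-*}(W)$,
in the sense that $\pi=\pm\iota^\vee\circ PD$. See \cite[\S9]{CO} and~\cite{CHO-PD}. With (F1) this says
$$
(F^{<t})^\perp=F^{<-t}\quad(t\text{ regular}),\qquad A^\perp=A .
$$

\item[(F6)] The map $R\to R^{>0}\cong S\H_*^{>0}(W)$ intertwines $\blambda$ with the secondary coproduct $\lambda^{>0}$. See \cite[\S7]{CO-reduced} and~\cite{CHO-GH}.
\end{enumerate}

A functional on $A$ that vanishes on $A\cap F^{<t}$ extends to the discrete space $R/F^{<t}$. By (F1) and (F5) we obtain, for regular $t$,
\begin{equation}\label{eq:extend}
\{f_x: x\in F^{<-t}\}=\big(A/(A\cap F^{<t})\big)^\vee .
\end{equation}

A coproduct $\lambda$ of degree $d$ on a quotient $S\H_*(W)/K$, with $K\supset\ker\iota$, \emph{lifts} $\lambda^{>0}$ if $(j\otimes j)\lambda=\lambda^{>0}j$ as maps to $(S\H_*^{>0}(W)/jK)^{\otimes2}$. For reduced symplectic homology $jK=0$, and this is the usual notion of extension. The functionals on $R^{>0}$ pull back to the functionals $(b,\cdot)$ with $b\in F^{<0}$. The Frobenius relation and $(\eps\otimes\eps)\blambda=-\eps$ give $-((b,\cdot)\otimes(b',\cdot))\blambda a=\eps(bab')$. By (F6), $\lambda$ is therefore a lift if and only if
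\begin{equation}\label{eq:lift}
\br b{\lambda a}{b'}=\eps(bab')\qquad\text{for all } a\in A,\quad b,b'\in F^{<0}\cap(\iota K)^\perp .
\end{equation}

\subsection{Reduction of Rabinowitz Floer homology}

Let $I\subset A^c\subset A$ be the images of $H^{-*}(W,\p W)$ and $H^{-*}(W)$. Let $J=\iota\cJ$. This is the smallest $\Delta$-invariant ideal of $A$ containing $I$. Thus $\wt A=A/J$ is $\wt{S\H}_*(W)$, and (P) means $I=0$.

Fix a complement $C$ of $L$ in $H^*(\p W)$, and let $B\subset R$ be the image of $r^{-1}(C)$. By (F2) and (F3),
\begin{equation}\label{eq:sandwich}
\Delta F^{\le0}\subset F^{<0}\subset B\subset F^{\le0}.
\end{equation}
In particular $B$ is $\Delta$-invariant. It is closed under the product if $C$ is.

\begin{lemma}\label{lem:position}
We have $A\cap F^{\le0}=A^c$, and
$$
A\cap B=A\cap F^{<0}=I,\qquad A+B=A+F^{\le0}=I^\perp .
$$
\end{lemma}

\begin{proof}
Suppose that $a\in S\H_*(W)$ and $y\in R^{\le0}$ have the same image in $R$. Since every third vertical map in (F2) is an isomorphism, a diagram chase gives $h\in H^{-*}(W)$ that maps to both $a$ and $y$. This proves $A\cap F^{\le0}=A^c$. If $r(y)\in C$, then $h|_{\p W}\in L\cap C=0$, so $h$ comes from $H^{-*}(W,\p W)$. Hence $A\cap B\subset I$. Conversely, a class with $h|_{\p W}=0$ maps to $\ker r$, so $I\subset F^{<0}\subset B$.

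Since $L+C=H^*(\p W)$, we have $A^c+B=F^{\le0}$. By~\eqref{eq:extend}, $f$ maps $F^{\le0}$ onto $(A/I)^\vee$. The kernel of $f$ is $A$, so $I^\perp=A+F^{\le0}$.
\end{proof}

Thus $B$ is a complement of $A$ exactly when (P) holds. In general it becomes one after a coisotropic reduction.

\begin{proposition}\label{prop:reduction}
The space $N=J^\perp$ is a BV subalgebra of $R$, and $J$ is an ideal in it. With $\wt R=N/J$, the pair $(\wt R,\wt A)$ is a Manin pair. The image $\wt B$ of $B\cap N$ is a splitting, and it is a subalgebra if $C$ is closed under the cup product.
\end{proposition}

\begin{proof}
\emph{Step 1. $N$ is a subalgebra.} Call a subspace of $R$ \emph{stable} if it is invariant under $\Delta$ and under multiplication by $A$. Annihilators of stable subspaces are stable. In particular $N$ is stable, and $A\subset N\subset I^\perp$. If $U\subset I^\perp$ is stable, then $U^\perp$ is stable and contains $I$, hence $J$. So $N$ is the largest stable subspace of $I^\perp$.

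Consider $U=N\cdot N+\Delta(N\cdot N)$. By Lemma~\ref{lem:position} we have $N=A+(N\cap F^{\le0})$. Since $F^{\le0}$ is a subalgebra, $N\cdot N\subset N+F^{\le0}\subset I^\perp$. The space $I^\perp=A+F^{\le0}$ is $\Delta$-invariant, so $U\subset I^\perp$.

Clearly $\Delta U\subset U$ and $A\cdot N\cdot N\subset U$. Apply~\eqref{eq:7mu} to $a\in A$ and $x,y\in N$. One term is $a\nabla(xy)$, one is $\nabla(axy)$, and the other five lie in $N\cdot N$. Hence $A\cdot U\subset U$. So $U$ is stable, and maximality gives $N\cdot N\subset N$.

\emph{Step 2. The Manin pair.} By~\eqref{eq:extend}, every functional on $A/J$ is $f_x$ for some $x$, which then lies in $N$. Thus $f:N\to\wt A^\vee$ is onto, with kernel $A$. Since $N^\perp\subset A^\perp=A$, it follows that $N^\perp=J$. Now $(JN,N)=(J,NN)=0$, so $JN\subset J$. Also $\eps(J)=(J,\eta)=0$. All the structure therefore descends to $\wt R$, and $(\wt R,\wt A)$ is a Manin pair.

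Lemma~\ref{lem:position} gives $N=A+(B\cap N)$ and $A\cap B\subset J$. Hence $\wt B$ is a complement of $\wt A$. It is $\Delta$-invariant, and it is a subalgebra if $B$ is.

\emph{Step 3. Finiteness.} Given $a\in A$, choose a regular $t>0$ with $aF^{\le0}\subset F^{<t}$. The space $V=A\cap F^{<t}$ is finite dimensional, because $A^c$ and $F^{<t}/F^{\le0}$ are. Suppose that $b\in B\cap N$ annihilates $V$. By~\eqref{eq:extend} we can write $b=a'+b_-$ with $a'\in A$ and $b_-\in F^{<-t}$. Then $a'\in A\cap B=I$, so for every $b'\in B\cap N$
$$
\eps(bab')=(a'a,b')+(b_-,ab')=0 .
$$
The symmetric form $\eps(bab')$ on $\wt B$ thus factors through the dual of the image $\wt V$ of $V$ in $\wt A$. It is therefore given by an element of $\wt V\otimes\wt V$.
\end{proof}

We define $\lambda_C:\wt A\to\wt A\otimes\wt A$ to be the coproduct of the splitting $\wt B$. Since $F^{<0}\cap N\subset B\cap N$, it lifts $\lambda^{>0}$ by~\eqref{eq:lift}. By Proposition~\ref{prop:split} it satisfies \eqref{eq:cocomm}, \eqref{eq:ui} and \eqref{eq:11}, for every $W$ and every $C$. Part of~\eqref{eq:7la} also holds in this generality.

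\begin{lemma}\label{lem:coJacobi}
We have $(1\otimes\Delta)\lambda_C\eta=0$. If $a\in\wt A$ and $b_1,b_2,b_3\in\wt B$ lie in the kernel of $\Delta$, then
$$
(f_{b_1}\otimes f_{b_2}\otimes f_{b_3})(1+\sigma+\sigma^2)(\lambda_C\nabla\otimes1)\lambda_Ca=0 .
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:sandwich} and (F5), $(B,\Delta B)\subset(F^{\le0},F^{<0})=0$. This is the first claim. For $b,b'\in\wt B$, the element $bb'-b*b'$ has a representative in $A\cap F^{\le0}=A^c$, on which $\Delta$ vanishes. Hence $\nabla(b*b')=\nabla(bb')$. By~\eqref{eq:triple} and~\eqref{eq:7mu}, the expression in the lemma equals
\[
-\sum_{\rm cyclic}(\nabla(b_1b_2)b_3,a)=-(\nabla(b_1b_2b_3),a)=-(b_1b_2b_3,\nabla a)=0.\qedhere
\]
\end{proof}

\subsection{BV unital infinitesimal bialgebra structure}

It remains to find $C$. By Poincar\'e--Lefschetz duality, $L$ is its own annihilator in $H^*(\p W)$. It has \emph{isotropic} complements: choose any complement $C^k$ of $L^k$ for odd $k$, and let $C^{2n-1-k}$ be its annihilator. Such a complement is its own annihilator. It is therefore closed under the cup product if and only if $\int_{\p W}xyz=0$ for all $x,y,z\in C$.

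\begin{theorem}\label{thm:main}
Let $W$ be a Liouville domain of dimension $2n$, and suppose that $C$ is closed under the cup product. Then
$$
(\wt{S\H}_*(W),\mu,\eta,\lambda_C,\Delta)
$$
is an odd BV unital infinitesimal bialgebra with double $J^\perp/J$. If $W$ satisfies {\rm (P)}, the double is isomorphic to $S\H_*(\p W)$ as an odd BV Frobenius algebra.

Such a complement $C$ exists in each of the following cases:
\begin{itemize}
\item[(a)] $H^k(W)=0$ whenever $3k\ge4n-2$, for example if $W$ is Weinstein and $n\ge3$;
\item[(b)] $n=1$;
\item[(c)] $W$ is diffeomorphic to $[0,1]\times Y$ with $Y$ closed, as in~\cite{MNW}.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:reduction} and~\ref{prop:split} and Theorem~\ref{thm:double}. If (P) holds then $\wt R=R=A\oplus B$. The subspace $B$ is open by~\eqref{eq:sandwich}, so $A$ is discrete and the sum is topological. Moreover $B$ is closed in $F^{\le0}$, which is linearly compact in each degree because it is the annihilator of an open subspace. The continuous bijection $B\to A^\vee[-d]$ is thus a topological isomorphism. So $R\cong D(A)$ is a topological isomorphism. It preserves the product, $\eps$ and $\Delta$, and hence the coproduct.

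In case (a) take $C$ isotropic. The space $C^k$ is dual to $L^{2n-1-k}$, so it vanishes unless $3k>2n-1$. All triple products on $C$ then vanish for degree reasons. For a Weinstein domain $H^k(W)=0$ for $k>n$, and $3n<4n-2$ when $n\ge3$.

In case (b), $L^0$ consists of the constants and $L^1$ of the classes with total integral zero. Fix a boundary circle $Y$ and take $C=H^0(\p W\setminus Y)\oplus H^1(Y)$. In case (c), $L$ is the diagonal and we take $C=H^*(\{0\}\times Y)$.
\end{proof}

\begin{lemma}\label{lem:P}
Condition {\rm (P)} holds if $W$ is strongly essential, if the intersection pairing of $W$ vanishes, or if $H^{-*}(W)\to S\H_*(W)$ is injective. In the last case $r$ induces a ring isomorphism $F^{\le0}/F^{<0}\cong H^{-*}(\p W)$.
\end{lemma}

\begin{proof}
Strong essentiality~\cite[Definition~4.2]{LO} includes the injectivity of the map from $\ol{SH}_*(W)$ to the homology of the cokernel of the chain level continuation map. Classes in $I$ are represented in the image of that continuation map, so $I=0$. If the intersection pairing vanishes, so does the first map in~\eqref{eq:compact}.

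In the last case $j$ is onto, so $R=A+F^{\le0}=I^\perp$ and $I=0$. The connecting maps in (F2) vanish, so $R^{\le0}\cong F^{\le0}$ and $r$ embeds $F^{\le0}/F^{<0}$ in $H^{-*}(\p W)$. By (F5) this quotient has a nondegenerate pairing, for which its subspace $L$ is isotropic. Its dimension is thus at least $2\dim L=\dim H^*(\p W)$.
\end{proof}

\begin{theorem}\label{thm:D}
Let $W$ be a strongly essential Weinstein domain of dimension $2n\ge6$, with continuation data $\cD$. Then $(\ol{S\H}_*(W),\mu,\eta,\lambda_\cD,\Delta)$ is an odd BV unital infinitesimal bialgebra. Its double is isomorphic to $S\H_*(\p W)$ as an odd BV Frobenius algebra.
\end{theorem}

\begin{proof}
We use two facts about $\lambda_\cD$. First, by the splitting theorem of~\cite[\S7.4]{CO-reduced}, the map $R\to A^\vee[-d]$ has a section which is multiplicative for the product dual to $\lambda_\cD$, and through which the canonical map $S\H^{d-*}_{>0}(W)\cong R^{<0}\to R$ factors. Second, $\lambda_\cD\eta$ is supported at action zero~\cite[Remark~4.6]{LO}, so it lies in $A^c\otimes A^c$.

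Let $B_\cD$ be the image of the section. It is a complement of $A$, it is a subalgebra containing $F^{<0}$, and~\eqref{eq:deflambda} holds with $\lambda=\lambda_\cD$. For $b\in B_\cD$ and $b'\in F^{<0}$ we have $(b,b')=\br b{\lambda_\cD\eta}{b'}=0$, because $f_{b'}$ vanishes on $A^c$. Hence $B_\cD\subset(F^{<0})^\perp=F^{\le0}$. Thus $B_\cD$ satisfies~\eqref{eq:sandwich} and is $\Delta$-invariant. So $(R,A,B_\cD)$ is a Manin triple with coproduct $\lambda_\cD$, and we conclude as in Theorem~\ref{thm:main}.
\end{proof}

\section{Application to string topology}

\subsection{Loop homology}

Let $Q$ be a closed oriented manifold of dimension $n\ge1$ and let $W=D^*Q$. We twist Floer homology by the local system transgressed from $w_2(Q)$. This does not affect (F1)--(F6), see~\cite[\S6]{LO} and~\cite{CHO-PD}. The Viterbo isomorphism $S\H_*(W)\cong\H_*\Lambda$ is an isomorphism of BV algebras~\cite{Ab}. It identifies $A$ with $\ol\H_*\Lambda=\H_*\Lambda/\chi(Q)[\mathrm{pt}]$, and $\lambda^{>0}$ with the loop coproduct~\cite{CHO-GH}. By definition $R=\wh\H_*\Lambda$. The homology of the constant loops injects into $\H_*\Lambda$. By Lemma~\ref{lem:P}, condition (P) holds and $F^{\le0}/F^{<0}\cong H^{-*}(S^*Q)$.

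Suppose that $Q$ is a surface of genus $g$ and $\operatorname{char}\bk=2$. Then $H^1(S^*Q)=H^1(Q)\oplus\bk\theta$, where $\theta$ is a mod $2$ class that is nontrivial on the fiber. Let $x\ne0$ be the pullback of the generator of $H^2(Q)$. It corresponds to $[\mathrm{pt}]\in A^c$. A lift of the top cell of $Q$ has boundary $\pm\chi(Q)$ times the fiber. Since $\theta^2$ is the Bockstein of $\theta$, we get
\begin{equation}\label{eq:theta}
\theta^2=(1-g)\,x .
\end{equation}

\begin{theorem}\label{thm:loop}
(i) Unless $Q$ is a surface of even genus and $\operatorname{char}\bk=2$, there is a lift of the loop coproduct that makes $\ol\H_*\Lambda$ an odd BV unital infinitesimal bialgebra with double $\wh\H_*\Lambda$.

(ii) If $Q$ is a surface of even genus $g\ge2$ and $\operatorname{char}\bk=2$, there is a lift that makes $\ol\H_*\Lambda$ such a bialgebra. The pair $(\wh\H_*\Lambda,\ol\H_*\Lambda)$ does not extend to a Manin triple.

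(iii) If $Q=S^2$ and $\operatorname{char}\bk=2$, there is neither such a lift nor such a Manin triple.
\end{theorem}

\begin{proof}
(i) For $n\ne2$ apply Theorem~\ref{thm:main}. For $n=2$ the Gysin sequence gives $C^0=0$ and $\dim C^1\le1$. We can choose $C$ isotropic with $C^1\cdot C^1=0$. This follows from graded commutativity if $\operatorname{char}\bk\ne2$, and from~\eqref{eq:theta} if $g$ is odd. The triple product then vanishes on $C$, and Theorem~\ref{thm:main} applies again.

(ii) The component of contractible loops is homotopy equivalent to $Q$, and every other component of $\Lambda$ to a circle. Hence $A$ lives in degrees $-2,-1,0$, with $A_0=\bk\eta$ and $\Delta A_{-1}=0$. Dually, $B$ lives in degrees $-1,-2,-3$, so $\Delta B_{-1}=0$. Choose $C$ isotropic. For degree reasons $\eps$ induces a multiple of integration on $H^{-*}(S^*Q)$. So $B$ is isotropic, that is, $\lambda_C\eta=0$.

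Only~\eqref{eq:coass} and~\eqref{eq:7la} need proof. Both hold on $\eta$. They are identities of degrees $-6$ and $-5$, and $A^{\otimes3}$ vanishes below degree $-6$. This leaves~\eqref{eq:7la} on $a\in A_{-1}$, tested against $b_1,b_2,b_3\in B_{-1}$. These four elements lie in the kernel of $\Delta$, so the identity reduces to Lemma~\ref{lem:coJacobi}.

Now let $B'$ be any subalgebra complementary to $A$. A hyperbolic metric has no contractible closed geodesics, so the contractible part of $R$ is the subalgebra $H^{-*}(S^*Q)$. Thus $\theta^2=x$ holds in $R$. There is $a\in A_{-1}$ with $\theta+a\in B'$. Integral loop homology is torsion free and graded commutative, so $A_{-1}$ is spanned by classes of square zero. In characteristic $2$ this gives $a^2=0$. Then $x=(\theta+a)^2$ is a nonzero element of $A\cap B'$, a contradiction.

(iii) This is Proposition~\ref{prop:S2} below.
\end{proof}

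\subsection{From nonequivariant to equivariant homology}

Let $W$ be any Liouville domain. The erase and mark maps in the Gysin sequence of $S\H^{S^1}_*(W)$ satisfy $ME=\Delta$ and $EM=0$, see~\cite[\S6.1]{LO}. Hence $\Delta M=0$ and $E\Delta=0$. Let $G$ be any subspace with
$$
E\cJ\subset G\subset M^{-1}\cJ .
$$
The choice $G=E\cJ$ is allowed because $\cJ$ is $\Delta$-invariant. Then $E$ and $M$ descend to maps between $\wt{S\H}_*(W)$ and $\mathfrak g=S\H_*^{S^1}(W)/G$. Both reduced string homology and the reduced equivariant symplectic homology of~\cite{LO} are of this form.

\begin{theorem}\label{thm:Lie}
For every Liouville domain $W$ and every complement $C$, the operations
$$
\beta=E\mu(M\otimes M),\qquad\gamma=(E\otimes E)\lambda_CM
$$
make $\mathfrak g$ a Lie bialgebra.
\end{theorem}

As in~\cite{LO}, this means antisymmetry, the Jacobi and coJacobi identities, and Drinfel'd compatibility. Apart from the coJacobi identity, the argument is that of~\cite[\S6.3]{LO}.

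\begin{proof}
Since $M$ is odd, $\beta\tau=-\beta$, and~\eqref{eq:cocomm} gives $\tau\gamma=-\gamma$. Composing~\eqref{eq:7mu} with $M^{\otimes3}$ and $E$ gives the Jacobi identity.

We have $(\gamma\otimes1)\gamma=E^{\otimes3}(\lambda_C\Delta\otimes1)\lambda_CM$. The image of $M$ lies in the kernel of $\Delta$. For any functional $\xi$ on $\mathfrak g$ we have $\xi E=f_b$ with $b\in\wt B$ and $\Delta b=0$. Lemma~\ref{lem:coJacobi} therefore gives $(1+\sigma+\sigma^2)(\gamma\otimes1)\gamma=0$.

Finally, compose~\eqref{eq:11} with $M\otimes M$ and $E\otimes E$. The right side vanishes. So does the term of $X_\nabla$ that contains $\lambda_C\eta$, by Lemma~\ref{lem:coJacobi}. Substitute $\nabla=\zeta ME$ in the remaining terms and use $\tau(M\otimes M)=-(M\otimes M)\tau$. The result is
\[
\gamma\beta=\big[(\beta\otimes1)(1\otimes\gamma)+(1\otimes\beta)(\gamma\otimes1)\big](1-\tau).\qedhere
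\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The two-sphere in characteristic two}

Let $Q=S^2$ and $\operatorname{char}\bk=2$. Menichi~\cite[Theorem~24]{Me} proved that
$$
A=\H_*\Lambda=\bk[x,u]/(x^2),\qquad |x|=-2,\quad|u|=1,
$$
with $\Delta(u^k)=0$ and $\Delta(xu^k)=k(u^{k-1}+xu^{k+1})$. The constant loops give $A^c=\langle1,x\rangle$.

\begin{proposition}\label{prop:S2}
No lift of the loop coproduct to $A$ satisfies \eqref{eq:cocomm}, \eqref{eq:ui} and \eqref{eq:coass}. The only coproduct of degree $-3$ that makes $A$ an odd BV unital infinitesimal bialgebra is zero. The pair $(R,A)$ does not extend to a Manin triple.
\end{proposition}

\begin{proof}
We write $x_i,u_i$ for the generators of the $i$th tensor factor. Let $\lambda$ have degree $-3$ and satisfy~\eqref{eq:cocomm} and~\eqref{eq:ui}. For degree reasons $\lambda(x)=0$ and
$$
\lambda(1)=c_0x_1x_2(u_1+u_2),\qquad
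\lambda(u)=c_1(x_1+x_2)+x_1x_2\big(c_2(u_1^2+u_2^2)+c_3u_1u_2\big)
$$
with $c_i\in\bk$. By~\eqref{eq:ui} these values determine $\lambda$. In particular
$$
\lambda(u^2)=(u_1+u_2)\lambda(u)+u_1u_2\lambda(1),\qquad
\lambda(xu^k)=c_1x_1x_2\sum_{i+l=k-1}u_1^iu_2^l .
$$
Put $\kappa=c_0+c_2+c_3$. We find
$(\lambda\otimes1)\lambda(u)=c_1x_1x_2x_3\big((c_0+c_2)(u_1+u_2)+c_3u_3\big)$, and hence
\begin{equation}\label{eq:S2}
\big((\lambda\otimes1)\lambda+(1\otimes\lambda)\lambda\big)(u)=c_1\kappa\,x_1x_2x_3(u_1+u_3).
\end{equation}
Here $c_1$ is the coefficient of $xu\otimes xu$ in $\lambda(xu^3)$, and $\kappa$ is the coefficient of $xu^2\otimes xu$ in $\lambda(u^2)$. These monomials do not involve $A^c$. So $c_1$ and $\kappa$ are the same for all such lifts of the loop coproduct.

Suppose that $\lambda$ also satisfies~\eqref{eq:11}. Then~\eqref{eq:laeta} gives $c_0=0$. On $u\otimes u$, relation~\eqref{eq:11} says that $(\Delta\otimes1)\lambda(u^2)$ is symmetric. We compute
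$$
(\Delta\otimes1)\lambda(u^2)=(1+x_1u_1^2)\big(c_1+c_2x_2u_1^2+(c_2+c_3)x_2u_2^2\big).
$$
Symmetry forces $c_2=0$ and $c_3=c_1$, so $\kappa=c_1$. If $\lambda$ is also coassociative, \eqref{eq:S2} gives $c_1=0$ and $\lambda=0$. This proves the second assertion.

The lift $\lambda_C$ satisfies \eqref{eq:cocomm}, \eqref{eq:ui} and \eqref{eq:11}. We claim that it is nonzero. Let $y\in B_{-1}$ represent $\theta$, so that $y^2\in x+F^{<0}$ by~\eqref{eq:theta}. If $\lambda_C=0$, then $\eps(A\cdot B\cdot B)=0$. This gives $B\cdot B\subset A\cap F^{\le0}=A^c$ and $A\cdot B\subset B^\perp=B$. It follows that $y^2=x$ and $xu=(uy)y\in A^c$, which is false. So $\lambda_C\neq0$, and for $\lambda_C$ we have $c_1\kappa=c_1^2\ne0$. Hence $c_1\kappa\neq0$ for every lift, and~\eqref{eq:S2} proves the first assertion.

A Manin triple $(R,A,B')$ would have zero coproduct, so $B'\cdot B'=0$. Since $A_{-1}=\bk\,xu$, every element of $R_{-1}$ would have square zero. This contradicts $y^2\ne0$.
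\end{proof}

\subsection{Stabilized handles}

From now on $\operatorname{char}\bk=0$. We use that the transfer map $S\H_*(W)\to S\H_*(V)$ is a ring isomorphism when $W$ is obtained from a Weinstein domain $V$ by attaching a subcritical handle~\cite{Ci}, or a handle along a stabilized Legendrian sphere. In the second case there is a Reeb chord with differential $1$, so the third term of the surgery exact triangle vanishes~\cite[\S\S5 and~7]{BEE}.

The ring $S\H_*(D^*T^n)=\bk[\Z^n]\otimes H^{-*}(T^n)$ has no nonzero finite dimensional ideal. Neither has a finite product of such rings.

\begin{lemma}\label{lem:ideal}
Suppose that $S\H_*(W)$ has no nonzero finite dimensional ideal. Then $A=S\H_*(W)$, and $z=0$ is the only element of $A$ with $zF^{<0}\subset A$.
\end{lemma}

\begin{proof}
The kernel of $\iota$ is a finite dimensional ideal. If $zF^{<0}\subset A$, then $(Az,F^{<0})=(A,zF^{<0})=0$. So the ideal $Az$ lies in the finite dimensional space $A\cap F^{\le0}$.
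\end{proof}

\begin{proposition}
For every $n\ge3$ there is a Weinstein domain $W$ of dimension $2n$ such that no linear map $\ol{S\H}_*(W)\to\ol{S\H}_*(W)^{\otimes2}$ lifts $\lambda^{>0}$.
\end{proposition}

\begin{proof}
Attach a handle to $V=D^*T^n$ along a stabilization of a cotangent sphere. Lemma~\ref{lem:ideal} applies to the resulting domain $W$. The core of the handle and a cotangent disc give an $n$-cycle that meets the zero section once. Its Poincar\'e dual in $H^n(W,\p W)$ restricts to a generator of $H^n(V)$, which is nonzero in $S\H_*(V)$. It therefore defines a nonzero element $z\in I=A\cap F^{<0}$.

Suppose that $\lambda$ is a lift. Since $f_z=0$, equation~\eqref{eq:lift} gives $\eps(zab)=0$ for all $a\in A$ and $b\in F^{<0}$. Thus $zF^{<0}\subset A^\perp=A$, contradicting Lemma~\ref{lem:ideal}.
\end{proof}

\begin{proposition}
There is a four-dimensional Weinstein domain satisfying {\rm (P)} for which $C$ is unique and $\lambda_C$ is not coassociative.
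\end{proposition}

\begin{proof}
Let $V$ be the boundary connected sum of three copies of $D^*T^2$, so that $\p V$ is a connected sum of three $3$-tori. The group $H^1(\p V;\Z)$ has a basis $\alpha_i,\alpha_i',\theta_i$, $i=1,2,3$, where the $\alpha_i,\alpha_i'$ span $H^1(V;\Z)$ and $\int\alpha_i\alpha_i'\theta_i=1$. The classes
$$
\theta_1,\qquad\theta_2+\alpha_1,\qquad\theta_3+\alpha_1'
$$
span a complement of $H^1(V;\Z)$ and have triple product $1$. Their annihilator in $H_1(\p V;\Z)$ maps isomorphically to $H_1(V;\Z)$. Represent a basis of it by six disjoint stabilized Legendrian knots, and attach handles along them to obtain $W$.

Then $H_1(W;\Z)=0$ and $H^2(W;\Z)\cong H^2(V;\Z)$, so $c_1(W)=0$. The composite $H^{-*}(W)\to H^{-*}(V)\to S\H_*(V)$ is injective. Hence both Lemma~\ref{lem:ideal} and the last case of Lemma~\ref{lem:P} apply to $W$. Since $L^1=0$, we have $L^2=H^2(\p W)$, and the only complement is $C=H^1(\p W)\oplus H^3(\p W)$. Our three classes extend over the cobordism $\ol{W\setminus V}$, so their restrictions to $\p W$ have nonzero triple product. Thus $C$ is not closed under the product, and neither is $B$.

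Choose $b,b'\in B$ such that $z=bb'-b*b'\in A$ is nonzero. The space $F^{<0}\subset B$ is an ideal of $F^{\le0}$. For $b''\in F^{<0}$ we therefore have
$$
b*(b'*b'')-(b*b')*b''=zb''.
$$
By Lemma~\ref{lem:ideal} this is nonzero for some $b''$.
\end{proof}

\subsection{Equivariant Rabinowitz Floer homology of tori}

A double is isomorphic to a shift of its own dual, and so is a graded factorizable Lie bialgebra. For $n\ge4$ the next statement therefore contradicts each part of~\cite[Conjecture~6.15]{LO}, with equivariant homology defined as there by~\cite[\S8.2]{CO}.

\begin{proposition}
For $Q=T^n$, the space $\wh\H^{S^1}_*\Lambda$ vanishes in all sufficiently negative degrees and is nonzero in arbitrarily large degrees. It is thus not isomorphic to any shift of its dual.
\end{proposition}

\begin{proof}
For a flat metric the closed geodesics are noncontractible and form Morse--Bott tori of index zero. The Floer complexes in finite action windows are therefore supported in a range of degrees that does not depend on the window. The equivariant complexes are obtained by tensoring with $H_*(\mathbb{C}P^\infty)$, so they are uniformly bounded below. The limits over windows are taken degreewise and keep this bound. The summand of contractible loops is the action zero part $H^{-*}(S^*Q)\otimes H_*(\mathbb{C}P^\infty)$, which is unbounded above.
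\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M.~Abouzaid, Symplectic cohomology and Viterbo's theorem, in \emph{Free loop spaces in geometry and topology}, Eur. Math. Soc., 2015.

\bibitem{Ag} M.~Aguiar, On the associative analog of Lie bialgebras, \emph{J. Algebra} 244 (2001).

\bibitem{Bai} C.~Bai, Double constructions of Frobenius algebras, Connes cocycles and their duality, \emph{J. Noncommut. Geom.} 4 (2010).

\bibitem{BEE} F.~Bourgeois, T.~Ekholm and Y.~Eliashberg, Effect of Legendrian surgery, \emph{Geom. Topol.} 16 (2012).

\bibitem{CS} M.~Chas and D.~Sullivan, Closed string operators in topology leading to Lie bialgebras and higher string algebra, in \emph{The legacy of Niels Henrik Abel}, Springer, 2004.

\bibitem{Ci} K.~Cieliebak, Handle attaching in symplectic homology and the chord conjecture, \emph{J. Eur. Math. Soc.} 4 (2002).

\bibitem{CFO} K.~Cieliebak, U.~Frauenfelder and A.~Oancea, Rabinowitz Floer homology and symplectic homology, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010).

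\bibitem{CHO-PD} K.~Cieliebak, N.~Hingston and A.~Oancea, Poincar\'e duality for loop spaces, arXiv:2008.13161.

\bibitem{CHO-GH} K.~Cieliebak, N.~Hingston and A.~Oancea, Loop coproduct in Morse and Floer homology, \emph{J. Fixed Point Theory Appl.} 25 (2023).

\bibitem{CO} K.~Cieliebak and A.~Oancea, Symplectic homology and the Eilenberg--Steenrod axioms, \emph{Algebr. Geom. Topol.} 18 (2018).

\bibitem{CO-algebra} K.~Cieliebak and A.~Oancea, Topological Frobenius algebras, arXiv:2209.02979.

\bibitem{CO-Tate} K.~Cieliebak and A.~Oancea, Rabinowitz Floer homology as a Tate vector space, arXiv:2407.21741.

\bibitem{CO-reduced} K.~Cieliebak and A.~Oancea, Reduced symplectic homology and string topology, \emph{Tunisian J. Math.} 8 (2026), arXiv:2209.02972.

\bibitem{COS} K.~Cieliebak, A.~Oancea and E.~Shelukhin, Resonances and string point invertibility for compact rank one symmetric spaces, arXiv:2608.04691.

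\bibitem{DM} P.~Deligne and J.~Morgan, Notes on supersymmetry (following Joseph Bernstein), in \emph{Quantum fields and strings: a course for mathematicians}, Amer. Math. Soc., 1999.

\bibitem{Dr} V.~Drinfel'd, Quantum groups, in \emph{Proceedings of the ICM (Berkeley, 1986)}, Amer. Math. Soc., 1987.

\bibitem{LO} J.~Latschev and A.~Oancea, BV bialgebra structures in Floer theory and string topology, arXiv:2402.16794.

\bibitem{MNW} P.~Massot, K.~Niederkr\"uger and C.~Wendl, Weak and strong fillability of higher dimensional contact manifolds, \emph{Invent. Math.} 192 (2013).

\bibitem{Me} L.~Menichi, String topology for spheres, \emph{Comment. Math. Helv.} 84 (2009).

\bibitem{RTW} M.~Rivera, A.~Takeda and Z.~Wang, Algebraic string topology from the neighborhood of infinity, arXiv:2308.09684.

\bibitem{Zh} V.~Zhelyabin, Jordan bialgebras and their relation to Lie bialgebras, \emph{Algebra and Logic} 36 (1997).

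\end{thebibliography}

\end{document}
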